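\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\barg}{\overline{G}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dtpi}{\frac{d\theta}{2\pi}}
\newcommand{\nri}{n\rightarrow\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Extremal Polynomials on Jordan Regions]{Norm and Ratio Asymptotics of Extremal Polynomials for Measures Supported on Arbitrary Jordan Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the interior of an arbitrary Jordan curve, and let $\mu_0$ be a measure on $\barg$ whose area density is positive almost everywhere near the boundary. For $1<q<\infty$ we determine, to leading order, how the norms of the monic $L^q$-extremal polynomials change when $\mu_0$ is multiplied by a weight and finitely many point masses are added. This removes both the analytic boundary and the product structure from a theorem of Simanek. We also obtain ratio asymptotics, which proves a conjecture of Saff, and we extend Rakhmanov's theorem to Ahlfors regular curves. The range of $q$ is sharp. For every $0<q\leq1$ the conclusions can fail on the unit disk, although the norm asymptotics survive for area measure on every Jordan region.
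\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Background}\label{background}

Fix $q\in(0,\infty)$. For a finite positive measure $\mu$ whose support is an infinite compact subset of $\bbC$, set
\[
E_n(\mu)=\min\left\{\int|P|^q\,d\mu:\ P=z^n+\mbox{lower order terms}\right\}.
\]
A minimizer, which is unique if $q>1$, is called an \textit{extremal polynomial}. We normalize it to have norm $1$ and write the result as
\[
p_n(z;\mu)=\kappa_n(\mu)z^n+\cdots,\qquad \kappa_n(\mu)=E_n(\mu)^{-1/q}.
\]
For $q=2$ these are the orthonormal polynomials of $\mu$.

Throughout, $G$ is the bounded region enclosed by a Jordan curve and $\Omega=\overline{\bbC}\setminus\barg$. We rescale so that $\barg$ has logarithmic capacity $1$. The conformal map $\phi(z)=z+O(1)$ of $\Omega$ onto the exterior of the unit disk $\bbD$ extends to a homeomorphism of the closures. Its inverse is $\psi$, and $\omega=\psi_*(\dtpi)$ is the equilibrium measure of $\barg$. For a measure $\eta$ we let $\eta'$ be the density of its absolutely continuous part with respect to $\omega$, and for $u\geq0$ we put
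\[
\mcg(u)=\exp\left(\int\log u\,d\omega\right).
\]

Szeg\H{o}'s theorem says that $E_n(\mu)\rightarrow\mcg(\mu')$. For measures on $\barg$ and all $q$, this is known when $\partial G$ is of class $C^{1+\alpha}$ \cite{BEZ}. If $\mu$ lives inside $G$ the limit is zero, and one wants the rate of decay. Simanek found it for perturbed product measures. We write $c_t(\tau)=\int|z|^t\,d\tau$.

\begin{theorem}[{\cite[Theorem 1.2]{Sim}}]\label{simthm}
Let $\partial G$ be analytic, with $\psi$ univalent across $\{\rho\leq|w|\leq1\}$. Let $\nu$ be a measure on $\partial\bbD$ with almost everywhere positive density $v$, and let $\tau$ be a measure on $[\rho,1]$ with $1\in\supp(\tau)$. Put
\[
\mu=h\,\psi_*(\nu\otimes\tau)+\sigma_1+\psi_*\sigma_2+\sum_{j=1}^m\alpha_j\delta_{z_j}+\sum_{j=1}^{\ell}\beta_j\delta_{\zeta_j},
\]
where $h\geq0$ is continuous and positive near $\partial G$, $\supp(\sigma_1)\subseteq G$, $\sigma_2$ is a measure on the annulus with $c_t(\sigma_2)=o(c_t(\tau))$, $\alpha_j,\beta_j>0$, $z_j\notin\barg$, and $\zeta_j\in\partial G$. Then
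\[
\lim_{\nri}\frac{E_n(\mu)}{c_{qn}(\tau)}=\mcg(v\circ\phi)\,\mcg(h)\prod_{j=1}^m|\phi(z_j)|^q.
\]
\end{theorem}

The other results of this kind that we know also restrict the boundary, and they take $q=2$. Suetin \cite{Suetin} treated H\"older weights on analytic regions. Hedenmalm and Wennman \cite{HW} gave a full expansion for analytic data, and H\"ubner \cite{Hub} recently treated H\"older weights on $C^{1+\alpha}$ regions. For unweighted area measure, Stylianopoulos \cite{Sty} allowed piecewise analytic boundaries without cusps. Beckermann and Stylianopoulos \cite{BS} allowed quasicircles whose Grunsky coefficients satisfy a decay condition. For general measures, Saff and Stylianopoulos \cite{SS} studied additive perturbations that leave the asymptotics unchanged.

On the unit circle there is a theory that asks only for a density that is positive almost everywhere. It consists of Rakhmanov's theorem on ratio asymptotics \cite{Rakh} and the relative asymptotics of M\'at\'e, Nevai, and Totik \cite{MNT}. Saff \cite{Saff} conjectured a planar analog: if $d\mu=w\,d^2z$ on $\bbD$ and $w>0$ almost everywhere in an annulus $\{\rho<|z|<1\}$, then for $q=2$
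\begin{align}\label{saffconj}
\lim_{\nri}\frac{p_{n+1}(z;\mu)}{zp_n(z;\mu)}=1
\end{align}
uniformly on compact subsets of $\overline{\bbC}\setminus\overline{\bbD}$. This was proved in \cite{Sim} for certain weights of product type, and in \cite{SimRat} along a sequence of indices of density $1$.

We develop such a theory on every Jordan region. Call a finite measure $\mu_0$ on $\barg$ \textit{admissible} if it satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] There are a compact set $L\subseteq G$ and a function $W$, positive almost everywhere on $G\setminus L$, such that for all polynomials $P$,
\[
\int_{G\setminus L}|P|^q\,W\,d^2z\leq\int|P|^q\,d\mu_0.
\]
\item[(B)] The curve $\partial G$ is Ahlfors regular (its length in any disk of radius $r$ is $O(r)$), and $d\mu_0/ds>0$ almost everywhere on $\partial G$.
\end{enumerate}
Condition (A) holds if the area density of $\mu_0$ is positive almost everywhere near $\partial G$. It also holds if the Christoffel function $\inf\{\int|P|^qd\mu_0:P(z)=1\}$ is positive there. Neither condition restricts the rest of the measure, and any finite measure on $\barg$ that dominates a positive multiple of an admissible measure is admissible. Our main result is the following.

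\begin{theorem}\label{main}
Let $G$ be any Jordan region of capacity $1$, let $1<q<\infty$, and let $\mu_0$ be admissible. Put
\[
\mu=h\mu_0+\sigma+\sum_{j=1}^m\alpha_j\delta_{z_j}+\sum_{j=1}^{\ell}\beta_j\delta_{\zeta_j},
\]
where
\begin{enumerate}
\item $h:\barg\rightarrow[0,\infty)$ is Borel, $\mu_0$-integrable, and continuous at $\omega$-almost every point, and $K^{-1}|\Upsilon|^q\leq h\leq K|\Upsilon|^{-q}$ for some $K>0$ and some monic polynomial $\Upsilon$ with all zeros in $\barg$;
\item $\sigma$ is a finite measure on $\barg$, and there are monic polynomials $Q_n$ of degree $n$ with $\int|Q_n|^qd\mu_0\sim E_n(\mu_0)$ for which the measures $E_n(\mu_0)^{-1}|Q_n|^q\sigma$ have bounded mass and only $\omega$-singular weak limit points;
\item $\alpha_j,\beta_j>0$, $\zeta_j\in\barg$, and the $z_j$ are distinct points of $\bbC\setminus\barg$.
\end{enumerate}
Then
\begin{align}\label{ratnorm}
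\lim_{\nri}\frac{E_{n+1}(\mu_0)}{E_n(\mu_0)}=1
\end{align}
and
\begin{align}\label{mainconcl}
\lim_{\nri}\frac{E_n(\mu)}{E_n(\mu_0)}=\mcg(h)\prod_{j=1}^m|\phi(z_j)|^q.
\end{align}
\end{theorem}

\noindent\textit{Remark.} Condition (1) is modeled on \cite{MNT} and is met by every positive continuous $h$. Condition (2) is met by $\sigma=0$. The theorem does not evaluate $E_n(\mu_0)$ itself, which in this generality takes over the role of $c_{qn}(\tau)\mcg(v\circ\phi)$.

\vspace{2mm}

\noindent\textbf{Example.} In the setting of Theorem \ref{simthm}, suppose $\mcg(v\circ\phi)>0$ and let $\mu_0=\psi_*(\nu\otimes\tau)$. (We may shrink the annulus so that $h>0$ on it.) The Christoffel function is positive in $G$ by \cite[Section 4]{Sim}, so (A) holds. The measure $\sigma_1+\psi_*\sigma_2$ satisfies (2): take $Q_n=F_n+a_1F_{n-1}+\cdots+a_kF_{n-k}$, where the $F_n$ are the Faber polynomials, $1+a_1w^{-1}+\cdots+a_kw^{-k}$ has minimal $L^q(\nu)$ norm, and $k\rightarrow\infty$ slowly. Thus for $q>1$, Theorem \ref{simthm} is \eqref{mainconcl} combined with the value of $E_n(\mu_0)$ for the unperturbed product measure. The case $\mcg(v\circ\phi)=0$ follows by monotonicity in $\nu$.

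\vspace{2mm}

\noindent\textbf{Example.} Area measure is admissible on every Jordan region, including those with cusps or fractal boundary. If $q=2$ and $\partial G$ is piecewise analytic without cusps, then $E_n(d^2z)\sim\pi/n$ by \cite{Sty}. Hence $nE_n(\mu)\rightarrow\pi\mcg(h)\prod_j|\phi(z_j)|^2$.

\vspace{2mm}

\noindent\textbf{Example.} The finite set $\{z_j\}$ cannot be replaced by a Blaschke sequence. Let $\mu_0$ be area measure on $\bbD$, so that $E_n(\mu_0)=O(1/n)$. For each $k\geq1$ add mass $2^{-k}$, divided equally among the solutions of $z^{N}=(1+16^{-k})^{N}$ with $N=8^k$. Then $\sum(|z_j|-1)<\infty$. But the mean of $|P|$ over the $k$-th group is at least $1$ for monic $P$ of degree $8^k-1$. Hence $E_{8^k-1}(\mu)\geq2^{-k}$, and $E_n(\mu)/E_n(\mu_0)$ is unbounded.

\vspace{2mm}

We can also describe the polynomials themselves. Let $S$ be the outer function on $\Omega$ with $|S|^q=h$ on $\partial G$ and $S(\infty)>0$. Let $B$ be the Blaschke product on $\Omega$ with zeros $z_1,\ldots,z_m$ and $B(\infty)>0$.

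\begin{theorem}\label{strongthm}
Under the hypotheses of Theorem \ref{main},
\begin{align}\label{strongconcl}
\frac{p_{n+1}(z;\mu_0)}{\phi(z)p_n(z;\mu_0)}\rightarrow1\qquad\mbox{and}\qquad\frac{p_n(z;\mu)}{p_n(z;\mu_0)}\rightarrow\frac{B(z)}{S(z)}
\end{align}
uniformly on compact subsets of $\Omega$, and $|p_n(z;\mu)|^qd\mu\rightarrow d\omega$ weakly. In particular, Saff's conjecture \eqref{saffconj} is true.
\end{theorem}

Under (B), this is Rakhmanov's theorem for Ahlfors regular curves and all $q>1$. We do not know whether rectifiability of the curve would be enough.

Theorem \ref{simthm} holds for all $q>0$, and we do not recover it when $q\leq1$. In that range some structure in the measure is really needed.

\begin{theorem}\label{smallq}
Let $0<q\leq1$. Consider finite measures $\mu_0$ carried by $G$ that satisfy $\mu_0\geq W\,d^2z$ for some positive continuous function $W$ on $G$.
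\begin{enumerate}
\item[(a)] For $G=\bbD$ there is such a $\mu_0$ for which \eqref{ratnorm} fails, and for which \eqref{mainconcl} fails with $\mu=\frac12(1+|z|)\mu_0$.
\item[(b)] Suppose the polynomials are dense in the space of functions in $L^q(\mu_0)$ that are analytic in $G$. Then \eqref{ratnorm} and \eqref{mainconcl} hold for every $\mu$ as in Theorem \ref{main} with $\sigma=0$.
\end{enumerate}
\end{theorem}

By Farrell's theorem \cite{Farrell}, part (b) applies to area measure on any Jordan region.

\subsection{Tools and Methods}\label{tools}

We define the Hardy spaces $H^p(\Omega)$ and the Smirnov class $N^+(\Omega)$ by transplanting with $\phi$; see \cite{Duren}. If $F\in H^q(\Omega)$, then
\begin{align}\label{jensen}
|F(\infty)|^q\leq\mcg(|F|^q)\leq\int|F|^q\,d\omega,
\end{align}
and the two ends are equal only for constant $F$. The quantity $\mcg(|z-\zeta|)$ equals $1$ for $\zeta\in\barg$ and $|\phi(\zeta)|$ for $\zeta\notin\barg$. Walsh's theorem says that a function continuous on $\barg$ and analytic in $G$ is a uniform limit of polynomials. By inversion, the same is true on $\overline{\Omega}$ with polynomials in $1/(z-a)$, for any $a\in G$.

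The \textit{Cauchy transform} of a compactly supported complex measure $\nu$ is
\[
\mcc\nu(z)=\int\frac{d\nu(\zeta)}{z-\zeta}.
\]
We use the following standard facts.
\begin{enumerate}
\item[(T1)] We have $\bar{\partial}\,\mcc\nu=\pi\nu$. If $\nu_n\rightarrow\nu$ weakly on a compact set, then $\mcc\nu_n\rightarrow\mcc\nu$ in $L^1_{\rm loc}(d^2z)$. This is because $\zeta\mapsto1/(\,\cdot-\zeta)$ is continuous into $L^1_{\rm loc}$.

\item[(T2)] Let $H\geq0$ be Borel on $\barg$ and continuous at $\omega$-almost every point. If $\eta_n$ are positive measures with $\eta_n\rightarrow\eta$ and $H\eta_n\rightarrow\tilde{\eta}$ weakly, then $\tilde{\eta}'\geq H\eta'$, with equality if $H$ is bounded. (Compare $H$ with its semicontinuous envelopes.)

\item[(T3)] Let $\gamma$ be an Ahlfors regular Jordan curve, $V$ one of its complementary regions, and $\chi$ a conformal map of $\bbD$ onto $V$. (For $V=\Omega$ use $\chi=\psi$.) If $\supp(\nu)\cap V=\emptyset$, then $(\mcc\nu\circ\chi)(\chi')^2\in H^{1/2}$ and
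\[
\int_\gamma|\mcc\nu|^{1/2}\,ds\leq K_\gamma\|\nu\|^{1/2}.
\]
For finite sums of point masses off $\overline{V}$, this follows from David's theorem \cite{David} and the resulting weak type $(1,1)$ bound \cite[Chapter 2]{Tolsa}. The general case follows by weak approximation. Moreover, $\chi'$ is outer \cite[Chapter 7]{Pom}.

\item[(T4)] Let $\gamma$ be of class $C^1$ and let $V$ be its interior. Then $\chi'$ and $1/\chi'$ lie in $H^p$ for all $p<\infty$ \cite[Chapter 3]{Pom}. Identify $\gamma$ with $\partial\bbD$ by a constant speed parametrization. The operator sending $b$ to the boundary values from $V$ of $\frac{1}{2\pi i}\int_\gamma\frac{b(\zeta)\,d\zeta}{\zeta-z}$ then differs from the Riesz projection $P_+$ by an operator that is compact on $L^p$ for $1<p<\infty$. This follows from Calder\'on's theorem \cite{Cal} by approximating $\gamma$ with smooth curves, as in \cite{FJR}.

\item[(T5)] Let $T$ be the set of $x\in\partial G$ having a unit vector $\bn=\bn(x)$ with the following property. For every $\epsilon>0$ there is an $r>0$ such that the two cones
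\[
\{z:|z-x|<r,\ \pm\Real((z-x)\bar{\bn})>\epsilon|z-x|\}
\]
lie in $\Omega$ and in $G$ respectively. Then $T$ has $\sigma$-finite length, and on $T$ length and $\omega$ are mutually absolutely continuous. On $\partial G\setminus T$, the measure $\omega$ is singular with respect to the harmonic measure $\omega_G$ of $G$. See \cite{BCGJ} and \cite[Chapter VI]{GM}. If $\partial G$ is rectifiable, almost all of it belongs to $T$.
\end{enumerate}

Our starting point is the identity in Lemma \ref{identity}. For $q=2$ and points off the support, it was used by Saff \cite{Saff} and Simanek \cite{SimRat}. We use it \textit{on} the support, where (T1) makes one of its terms disappear in the limit. Evaluating Cauchy transforms of annihilating measures on the support is a familiar method in mean polynomial approximation; see \cite{ARS}. Mass on the boundary is handled with an inequality of Brevig, Llinares, and Seip \cite{BLS}.

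Section \ref{norms} contains a comparison principle for extremal polynomials and the proof of Theorem \ref{main}. Theorem \ref{strongthm} is proved in Section \ref{strong}, and Theorem \ref{smallq} in Section \ref{small}.

\section{Admissible Measures on Jordan Regions}\label{norms}

In this section $1<q<\infty$ and $q^*=q/(q-1)$. Until the proof of Theorem \ref{main}, $\mu$ is an admissible measure on $\barg$, and we omit it from the notation $p_n$ and $\kappa_n$. Define
\[
g_n=|p_n|^{q-2}\,\overline{p_n},\qquad\mbox{so that}\qquad p_ng_n=|g_n|^{q^*}=|p_n|^q.
\]

\begin{lemma}\label{identity}
Let $P$ have degree at most $n+1$, and let $a$ be its coefficient of $z^{n+1}$. Then, everywhere in $\Omega$ and almost everywhere in $\bbC$,
\[
P\,\mcc(g_n\mu)=a/\kappa_n+\mcc(Pg_n\mu).
\]
\end{lemma}

\begin{proof}
The first variation of the extremal problem gives $\int Qg_n\,d\mu=0$ when $\deg Q<n$. Hence $\int\zeta^ng_n\,d\mu=1/\kappa_n$. Now integrate $(P(z)-P(\zeta))/(z-\zeta)=a\zeta^n+\cdots$ against $g_n(\zeta)\,d\mu(\zeta)$.
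\end{proof}

The next lemmas share the following setting. For $n$ in an infinite set, $f_n$ is a polynomial of degree at most $n+1$, and the $f_n$ are bounded in $L^q(\mu)$. By Lemma \ref{identity} there are constants $c_n$ with
\begin{align}\label{xn}
X_n:=f_n\,\mcc(g_n\mu)=c_n+\mcc(f_ng_n\mu).
\end{align}
We pass to a subsequence along which $f_n\rightarrow f$ weakly in $L^q(\mu)$, $g_n\rightarrow g$ weakly in $L^{q^*}(\mu)$, and
\[
|f_n|^q\mu\rightarrow\eta,\qquad|p_n|^q\mu\rightarrow\eta_0,\qquad f_ng_n\mu\rightarrow\xi
\]
weakly as measures. The measure $g\mu$ annihilates all polynomials. Therefore $\mcc(g\mu)=0$ in $\Omega$, and $P\,\mcc(g\mu)=\mcc(Pg\mu)$ for every polynomial $P$. Whenever $c_n\rightarrow c$, the functions $X_n$ converge locally uniformly in $\Omega$ to
\[
X:=c+\mcc\xi.
\]

\begin{lemma}\label{area}
Assume {\rm (A)} and let $\nu$ be the restriction of $\xi-fg\mu$ to $\partial G$. Then $c_n$ has a finite limit $c$, and $c+\mcc\nu$ equals $0$ in $G$ and $X$ in $\Omega$. Furthermore, there is a $Y\in H^1(\Omega)$ with $\nu=\phi Y\omega$ and $X=\phi'Y$.
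\end{lemma}

\begin{proof}
Subtracting $f_n\,\mcc(g\mu)=\mcc(f_ng\mu)$ from \eqref{xn} gives
\begin{align}\label{subtract}
f_n\,\mcc((g_n-g)\mu)=c_n+\mcc(f_n(g_n-g)\mu)
\end{align}
almost everywhere. By (A), the $f_n$ are bounded in area measure on $G\setminus L$. By (T1), the left side of \eqref{subtract} therefore tends to $0$ in measure on $G\setminus L$. Also by (T1), the last term tends in measure to $\mcc(\xi-fg\mu)$. So $c_n$ has a finite limit $c$, and
\[
c+\mcc(\xi-fg\mu)=0\quad\mbox{almost everywhere in } G\setminus L.
\]
Applying $\bar{\partial}$ shows that $\xi-fg\mu=\nu+\nu_L$ with $\nu_L$ carried by $L$. The function equal to $\mcc\nu_L$ off $L$ and to $-c-\mcc\nu$ in $G$ is then well defined and entire. It vanishes at infinity, so it is zero. In $\Omega$ we have $\mcc(fg\mu)=\lim f_n\,\mcc(g\mu)=0$, and thus $X=c+\mcc\nu$.

Fix $a\in G$. Since $\mcc\nu=-c$ near $a$, the integral $\int(\zeta-a)^{-j}d\nu$ is $c$ for $j=1$ and $0$ for $j\geq2$. By Walsh's theorem the same holds for $\int\phi^{-j}d\nu$. The F.\ and M.\ Riesz theorem now gives $\nu=\phi Y\omega$ with $Y\in H^1(\Omega)$ and $Y(\infty)=c$. For $z\in\Omega$, moving the contour out to infinity yields
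\[
\mcc\nu(z)=\frac{1}{2\pi i}\oint_{|w|=1}\frac{Y(\psi(w))}{z-\psi(w)}\,dw=\phi'(z)Y(z)-c.\qedhere
\]
\end{proof}

The next three lemmas deal with mass on the boundary. They are not needed under (A) if $q=2$ or if $\mu'=0$, and in particular not for Saff's conjecture. We write $\langle u\rangle_A$ for the mean of $u$ over $A$ with respect to arc-length, and $\log_\delta x=\log\max(x,\delta)$.

\begin{lemma}\label{riesz}
Let $A\subseteq\partial\bbD$ have positive length, let $b\in L^{q^*}(\partial\bbD)$ vanish off $A$, and let $\delta>0$. Then
\[
\langle\log_\delta|P_+b|\rangle_A\leq\log\left(\langle|b|\rangle_A+\delta\right).
\]
\end{lemma}

\begin{proof}
We use the inequality $\exp\int\log|P_+u|\,\dtpi\leq\int|u|\,\dtpi$ of \cite[Theorem 1]{BLS}. (If $I$ is the inner factor of $P_+u$, the left side equals $|\int u\bar{I}\,\dtpi|$.) Put $t=\langle|b|\rangle_A+\delta$, and let $O$ be the outer function with modulus $\delta$ on $A$ and $t$ elsewhere. For real $\alpha$, the function $u=b+e^{i\alpha}O$ has $L^1$ norm at most $t$, and $P_+u=P_+b+e^{i\alpha}O$. Taking logarithms and averaging over $\alpha$ gives
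\[
\int\log\max(|P_+b|,|O|)\,\dtpi\leq\log t.
\]
The integrand is at least $\log t$ off $A$, and the claim follows.
\end{proof}

\begin{lemma}\label{cover}
Apart from a set of length zero, $T$ is covered by countably many $C^1$ Jordan curves whose interiors lie in $\Omega$.
\end{lemma}

\begin{proof}
By the theorems of Egorov and Lusin, it is enough to cover a compact set $A\subseteq T$ on which $\bn$ is continuous and the radii $r$ in (T5) depend only on $\epsilon$. After subdividing and rotating, we may assume that $A$ has small diameter and that $\bn$ is close to $i$ on $A$. Whitney's extension theorem gives an $F\in C^1(\bbR)$ whose graph contains $A$ and is normal to $\bn$ there.

Let $A_0$ be the projection of $A$ to $\bbR$ and let $d(x)=\dist(x,A_0)$. Use the cones at the point of $A$ lying over a point of $A_0$ nearest to $x$. This gives an $r>0$ and a continuous increasing function $e$ with $e(0)=0$ such that
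\[
d(x)<r\quad\mbox{and}\quad F(x)+d(x)e(d(x))<y<F(x)+r\quad\mbox{imply}\quad x+iy\in\Omega.
\]
Let $\tilde{d}$ be a regularized distance: $d\leq\tilde{d}\leq Kd$, and $\tilde d$ is smooth with bounded derivative off $A_0$. The function $F_1(x)=\int_0^{2\tilde{d}(x)}e(t)\,dt$ is of class $C^1$, vanishes on $A_0$, and is at least $d\,e(d)$. Over a short interval centered at a point of $A_0$, the region between the graphs of $F+F_1$ and $F+r$ lies in $\Omega$. Rounding its corners produces a curve of the required kind, and finitely many of these curves cover $A$.
\end{proof}

\begin{lemma}\label{boundary}
Let $\gamma$ be a $C^1$ Jordan curve whose interior $V$ lies in $\Omega$, and let a dot denote density with respect to arc-length on $\gamma$. Suppose $\dot{\mu}>0$ on a set of positive length. Then $\{c_n\}$ is bounded. If $c_n\rightarrow c$, then the boundary values of $X$ from $V$ satisfy
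\begin{align}\label{local}
|X|\leq2\pi\,\dot{\eta}^{1/q}\,\dot{\eta}_0^{1/q^*}\qquad\mbox{almost everywhere on }\{\dot{\mu}>0\}.
\end{align}
\end{lemma}

\begin{proof}
Let $A\subseteq\gamma\cap\partial G$ be a compact set of positive length on which $\mu$, $\eta$, and $\eta_0$ have no singular part and on which $v=\dot{\mu}$ lies between positive constants. Put $u_n=\mcc(g_n\mu)$. By (T3), both $u_n$ and $\mcc(f_ng_n\mu)$ are bounded in $L^{1/2}(\gamma)$, while $f_n$ is bounded in $L^q(A)$. So \eqref{xn} shows that $\{c_n\}$ is bounded.

\vspace{1mm}

\noindent\textit{Step 1: localization.} Let $\varphi$ map $G$ conformally onto $\bbD$. If $t\in L^q(\mu)$ vanishes on $G$, then
\begin{align}\label{distance}
\lim_{k\rightarrow\infty}\ \inf_{D\ {\rm polynomial}}\|D-\varphi^kt\|_{L^q(\mu)}=0.
\end{align}
To see this, approximate $t$ on $\partial G$ by $R\circ\varphi$, where $R$ is a Laurent polynomial. For large $k$, the function $\varphi^kR(\varphi)$ is a uniform limit of polynomials on $\barg$, and it tends boundedly to $0$ in $G$ as $k\rightarrow\infty$.

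Since $g\mu$ annihilates polynomials, \eqref{distance} implies that $\varphi^kg\rightarrow0$ weakly in $L^{q^*}(A)$. Now let $t$ equal $v^{-1/q}$ on $A$ and $0$ elsewhere. If $k_n\rightarrow\infty$ slowly enough, there are polynomials $D_n$ of degree at most $n$ such that
\[
\|D_n-\varphi^{k_n}t\|_{L^q(\mu)}\rightarrow0,
\]
and at the same time $b_n:=\varphi^{k_n}tg_nv$ tends weakly to $0$ in $L^{q^*}(\gamma)$. Note that $\int_A|b_n|^{q^*}ds=\int_A|p_n|^q\,d\mu$.

\vspace{1mm}

\noindent\textit{Step 2: the two factors of $X_n$.} By Lemma \ref{identity} and (T3),
\[
D_nu_n=\mcc(D_ng_n\mu)=\mcc(b_n\,ds)+o(1)\qquad\mbox{in }L^{1/2}(\gamma).
\]
Let $\tilde{b}_n=b_n\,\overline{dz/ds}$. This sequence tends weakly to zero, so (T4) shows that $t|u_n|-2\pi|P_+\tilde{b}_n|\rightarrow0$ in measure on $A$. Both terms are bounded in $L^{1/2}(A)$, so their images under $\log_\delta$ are uniformly integrable. We apply Lemma \ref{riesz}, then H\"older's inequality, and then the bound $\limsup\int_A|p_n|^qd\mu\leq\eta_0(A)$, which holds because $A$ is compact. The result is
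\[
\limsup_{\nri}\,\langle\log_\delta(t|u_n|)\rangle_A\leq\log\left(2\pi\langle\dot{\eta}_0\rangle_A^{1/q^*}+\delta\right).
\]
In the same way, Jensen's inequality gives
\[
\limsup_{\nri}\,\langle\log_\delta(|f_n|/t)\rangle_A\leq\log\left(\langle\dot{\eta}\rangle_A^{1/q}+\delta\right).
\]
The sum of the right sides bounds $\limsup\langle\log_{\delta^2}|X_n|\rangle_A$.

\vspace{1mm}

\noindent\textit{Step 3: the limit.} Let $\chi$ map $\bbD$ conformally onto $V$. By \eqref{xn}, (T3), and (T4), the functions $X_n\circ\chi$ are bounded in $H^{1/4}$. Hence the functions $\log_{\delta^2}|X_n\circ\chi|$ are bounded in $L^2(\partial\bbD)$ and have a weak limit point $\Lambda$. Their Poisson integrals majorize $\log|X_n\circ\chi|$ in $\bbD$. So the Poisson integral of $\Lambda$ majorizes $\log|X\circ\chi|$, and $\log|X\circ\chi|\leq\Lambda$ almost everywhere on $\partial\bbD$. Since $\chi'\in L^2$, we conclude that
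\[
\langle\log|X|\rangle_A\leq\limsup_{\nri}\,\langle\log_{\delta^2}|X_n|\rangle_A.
\]
Combining this with Step 2 and letting $\delta\rightarrow0$ gives
\[
\exp\,\langle\log|X|\rangle_A\leq2\pi\langle\dot{\eta}\rangle_A^{1/q}\langle\dot{\eta}_0\rangle_A^{1/q^*}.
\]
If \eqref{local} failed, we could choose $A$ and rational numbers $s,s_0$ so that $\dot{\eta}<s$, $\dot{\eta}_0<s_0$, and $|X|>2\pi s^{1/q}s_0^{1/q^*}$ on $A$. This contradicts the last inequality.
\end{proof}

We can now treat the two kinds of admissible measure together.

\begin{lemma}\label{both}
Along a further subsequence, $c_n$ converges and $X=\phi'Y$, where $Y\in H^1(\Omega)$ and
\begin{align}\label{ybound}
|Y|\leq(\eta')^{1/q}(\eta_0')^{1/q^*}\qquad\omega\mbox{-almost everywhere.}
\end{align}
\end{lemma}

\begin{proof}
Assume (A). By Lemma \ref{area}, only \eqref{ybound} remains to be proved, and $|Y|=|\nu'|$. H\"older's inequality gives $|\xi|(A)\leq\eta(A)^{1/q}\eta_0(A)^{1/q^*}$ for Borel sets $A$. So $|\xi'|$ is bounded by the right side of \eqref{ybound}. This proves \eqref{ybound} outside the set $Z=\{g\mu'\neq0\}$. If $\mu'=0$ we are done. If $q=2$ we are also done, because then $g=0$ by Bessel's inequality.

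In general, sweep the part of $g\mu$ in $G$ onto $\partial G$. The swept measure is absolutely continuous with respect to $\omega_G$, and adding $g\mu|_{\partial G}$ to it gives a measure on $\partial G$ that annihilates polynomials. By the theorems of Walsh and F.\ and M.\ Riesz, $g\mu|_{\partial G}\ll\omega_G$. Thus $\omega|_Z\ll\omega_G$, and (T5) shows that $\omega$-almost all of $Z$ lies in $T$. It therefore suffices to work on $Z\cap T\cap\gamma$, where $\gamma$ is one of the curves from Lemma \ref{cover}. On this set, $\omega$ and arc-length are mutually absolutely continuous and $\dot{\mu}>0$ almost everywhere.

For $x\in T\cap\gamma$, the vector $\bn(x)$ is normal to $\gamma$. For small $s>0$, Lemma \ref{area} gives
\[
X(x+s\bn)=\mcc\nu(x+s\bn)-\mcc\nu(x-s\bn).
\]
The kernel on the right is $O(s/(s^2+|x-\zeta|^2))$ for $\zeta\in\partial G$. The part of $\nu$ singular with respect to arc-length on $\gamma$ has linear density zero at almost every $x\in\gamma$, so it contributes nothing as $s\rightarrow0$. The Plemelj--Privalov formula for the remaining part gives $|X|=2\pi|\dot{\nu}|$ almost everywhere on $T\cap\gamma$. By Lemma \ref{boundary}, $|\dot{\nu}|\leq\dot{\eta}^{1/q}\dot{\eta}_0^{1/q^*}$ almost everywhere on $Z\cap T\cap\gamma$. Dividing by $\dot{\omega}$ gives \eqref{ybound}.

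Now assume (B). By Lemmas \ref{cover} and \ref{boundary}, we may suppose that $c_n$ converges, and then \eqref{local} holds almost everywhere on $\partial G$. Since $d\omega/ds=|\phi'|/2\pi$, this is \eqref{ybound} for $Y=X/\phi'$. By (T3), $(Y\circ\psi)\psi'\in H^{1/2}$ and $\psi'$ is outer. So $Y\in N^+(\Omega)$, and its boundary values are integrable by \eqref{ybound}. Hence $Y\in H^1(\Omega)$.
\end{proof}

The following comparison principle is the core of the paper. Inequality \eqref{compare} extends the upper bound that \cite[Section 2]{Sim} obtains from Faber polynomials. Because it applies to arbitrary polynomials, it will supply lower bounds too.

\begin{proposition}\label{comparison}
Let $\mu$ be admissible and $k\in\{-1,0,1\}$. Suppose $f_n=a_nz^{n+k}+\cdots$ are polynomials, defined for $n$ in an infinite set, such that $|f_n|^q\mu\rightarrow\eta$ weakly. Then along a subsequence, $f_n/(\phi^kp_n)$ converges uniformly on compact subsets of $\Omega$ to a function $F\in H^q(\Omega)$ with $|F|^q\leq\eta'$ almost everywhere. Consequently,
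\begin{align}\label{compare}
\limsup_{\nri}\,|a_n|^qE_n(\mu)\leq\mcg(\eta').
\end{align}
\end{proposition}

\begin{proof}
First apply Lemma \ref{both} to the $p_n$ themselves. Here $c_n=0$ and $X=\mcc\eta_0=z^{-1}+O(z^{-2})$. So $\phi Y$ belongs to $H^1(\Omega)$ and equals $1$ at infinity. Therefore
\[
1\leq\int|Y|\,d\omega\leq\int\eta_0'\,d\omega\leq1.
\]
Equality forces $\phi Y\equiv1$ and $\eta_0=\omega$. Since this is true of every weak limit point,
\begin{align}\label{denominator}
|p_n|^q\mu\rightarrow\omega\qquad\mbox{and}\qquad z\,p_n\,\mcc(g_n\mu)=z\,\mcc(|p_n|^q\mu)\rightarrow z\phi'/\phi
\end{align}
locally uniformly in $\Omega$. The last function has no zeros, so for large $n$ neither does $p_n$ on any given compact subset of $\Omega$.

Now apply Lemma \ref{both} to the $f_n$, and divide \eqref{xn} by \eqref{denominator}. Along a subsequence, $f_n/(\phi^kp_n)\rightarrow F:=\phi^{1-k}Y$ locally uniformly in $\Omega\setminus\{\infty\}$. By the maximum principle the convergence extends to infinity. Thus $F\in H^1(\Omega)$, and \eqref{ybound} with $\eta_0'=1$ gives $|F|^q\leq\eta'$, so $F\in H^q(\Omega)$. Finally $F(\infty)=\lim a_n/\kappa_n$. Starting from a subsequence that realizes the upper limit, we obtain \eqref{compare} from \eqref{jensen}.
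\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.} We use nothing from the above except \eqref{compare}. Apply it to $\mu_0$ with $f_n=p_{n\pm1}(\mu_0)$, along subsequences. Each limit $\eta$ is a probability measure, so $\mcg(\eta')\leq1$. This gives $\limsup E_n(\mu_0)/E_{n\pm1}(\mu_0)\leq1$, which is \eqref{ratnorm}.

After multiplying $\Upsilon$ by linear factors and increasing $K$, we may assume that $\Upsilon(\zeta_j)=0$ for all $j$. Let $k=\deg\Upsilon$ and $y(z)=\prod_{j=1}^m(z-z_j)$. Then $\mcg(|\Upsilon|)=1$ and $\log h\in L^1(\omega)$, and the right side of \eqref{mainconcl} is $\mcg(h|y|^q)$. Fix $\epsilon>0$.

For the upper bound, put
\[
H=|y\Upsilon|^qh+\epsilon,\qquad\mu_1=H\mu_0+|y\Upsilon|^q\sigma.
\]
The function $H$ is bounded on $\barg$ and $\mu_1$ is admissible. Trial polynomials divisible by $y\Upsilon$ show that $E_{n+k+m}(\mu)\leq E_n(\mu_1)$. Let $f_n=E_n(\mu_0)^{-1/q}Q_n$. Any subsequence has a further subsequence along which $|f_n|^q\mu_0$ tends to a probability measure $\eta$ and $|f_n|^q\mu_1$ tends to a measure $\tilde\eta$. By (T2) and the hypothesis on $\sigma$, we have $\tilde{\eta}'=H\eta'$. Since $\mcg(H\eta')\leq\mcg(H)$, inequality \eqref{compare} for $\mu_1$ gives
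\[
\limsup_{\nri}\frac{E_n(\mu_1)}{E_n(\mu_0)}\leq\mcg(H).
\]
Using \eqref{ratnorm} and letting $\epsilon\rightarrow0$, we get $\limsup E_n(\mu)/E_n(\mu_0)\leq\mcg(h|y|^q)$.

For the lower bound, note that $|p_n(z_j;\mu)|^q\leq1/\alpha_j$. By Runge's theorem there are polynomials $R_j$ with $R_j(z_i)=\delta_{ij}$ that are as small as we like on $\barg$. We choose them so that for all $n$,
\[
\tilde{p}_n=p_n(\mu)-\sum_{j=1}^mp_n(z_j;\mu)R_j\qquad\mbox{satisfies}\qquad\int|\tilde{p}_n|^qh\,d\mu_0\leq1+\epsilon.
\]
For large $n$, the function $\Upsilon\tilde{p}_n/y$ is a polynomial of degree $n+k-m$ with leading coefficient $\kappa_n(\mu)$. These polynomials are bounded in $L^q(\mu_0)$ because $|\Upsilon|^q\leq Kh$. If $\eta$ is a weak limit point of the measures $|\Upsilon\tilde{p}_n/y|^q\mu_0$, then (T2) gives $\int h|y/\Upsilon|^q\eta'\,d\omega\leq1+\epsilon$. By Jensen's inequality, $\mcg(\eta')\leq(1+\epsilon)/\mcg(h|y|^q)$. So \eqref{compare} for $\mu_0$ gives
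\[
\limsup_{\nri}\frac{E_{n+k-m}(\mu_0)}{E_n(\mu)}\leq\frac{1+\epsilon}{\mcg(h|y|^q)}.
\]
Another use of \eqref{ratnorm} completes the proof. \hfill$\Box$

\section{Strong Asymptotics for Extremal Polynomials}\label{strong}

Theorem \ref{main} says that the estimates above are sharp at infinity. The case of equality in \eqref{jensen} then determines the limit functions.

\vspace{2mm}

\noindent\textit{Proof of Theorem \ref{strongthm}.} It is enough to show that every subsequence has a further subsequence with the stated limits.

Apply Proposition \ref{comparison} to $\mu_0$ with $f_n=p_{n+1}(\mu_0)$. The limit $F$ satisfies $\int|F|^qd\omega\leq1$, and $F(\infty)=1$ by \eqref{ratnorm}. So $F\equiv1$, which is the first limit in \eqref{strongconcl}. In particular, $p_n(z_j;\mu_0)\rightarrow\infty$ for each $j$.

Next let $k=\deg\Upsilon$ and apply the proposition to $\mu_0$ with $f_{n+k}=\Upsilon p_n(\mu)$. These polynomials are bounded in $L^q(\mu_0)$. Let $\eta$ and $F$ be the resulting limits. By the previous paragraph,
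\[
\frac{p_n(\mu)}{p_n(\mu_0)}\rightarrow F_1:=\frac{\phi^kF}{\Upsilon}.
\]
The function $\Upsilon/\phi^k$ is outer, since it is bounded and both its value at infinity and its geometric mean on $\partial G$ equal $1$. Hence $F_1\in N^+(\Omega)$. Also $F_1(z_j)=0$, because $p_n(z_j;\mu)$ stays bounded.

We may assume that $|p_n(\mu)|^q\mu$ converges weakly to a probability measure $\tilde\eta$. By (T2),
\begin{align}\label{chain}
|F_1S/B|^q=h|F_1|^q\leq h|\Upsilon|^{-q}\eta'\leq\tilde{\eta}'\qquad\omega\mbox{-almost everywhere.}
\end{align}
So $F_1S/B$ lies in the unit ball of $H^q(\Omega)$. By \eqref{mainconcl},
\[
F_1(\infty)=\lim_{\nri}\frac{\kappa_n(\mu)}{\kappa_n(\mu_0)}=\mcg(h)^{-1/q}\prod_{j=1}^m|\phi(z_j)|^{-1}=\frac{B(\infty)}{S(\infty)}.
\]
Therefore $F_1S/B\equiv1$, which is the second limit in \eqref{strongconcl}. Now \eqref{chain} reads $\tilde{\eta}'\geq1$, so $\tilde{\eta}=\omega$.

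The measures in Saff's conjecture satisfy (A) with $G=\bbD$ and $\phi(z)=z$, so \eqref{saffconj} is a special case. \hfill$\Box$

\section{The Range $0<q\leq1$}\label{small}

For $q\leq1$, a bounded sequence of polynomials may converge inside $G$ to a function that polynomials do not approximate in norm. Theorem \ref{smallq} says that this is the only obstruction for the measures it considers, and that it does occur. We will use the inequality $|a+b|^q\leq|a|^q+|b|^q$ freely.

\vspace{2mm}

\noindent\textit{Proof of Theorem \ref{smallq}(b).} When $\sigma=0$, the proof of Theorem \ref{main} uses \eqref{compare} only for measures lying between two positive multiples of $\mu_0$, and is otherwise valid for all $q>0$. Such measures inherit our hypotheses, so it suffices to prove \eqref{compare} for $\mu_0$.

Let $f_n$, $a_n$, $k$, and $\eta$ be as in Proposition \ref{comparison}. Since $\mu_0\geq W\,d^2z$, we may assume that $f_n\rightarrow f$ locally uniformly in $G$. Fatou's lemma gives $f\in L^q(\mu_0)$. Choose polynomials $R_n$ of degree less than $n-1$ that converge to $f$ in $L^q(\mu_0)$, and hence locally uniformly. Then $u_n=f_n-R_n$ tends to $0$ locally uniformly in $G$. Moreover $|u_n|^q\mu_0\rightarrow\eta|_{\partial G}$, because $\big||u_n|^q-|f_n|^q\big|\leq|R_n|^q$ and $|f|^q\mu_0$ does not charge $\partial G$.

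Fix $a\in G$ and a polynomial $U$ with $U(0)=1$, and let $R(z)=(z-a)^{-k}U(1/(z-a))$. Removing the principal part at $a$ from $Ru_n$ leaves a polynomial $a_nz^n+\cdots$. The principal parts tend to $0$ uniformly away from $a$. By the maximum principle, the polynomials tend to $0$ locally uniformly in $G$. Thus
\[
\limsup_{\nri}|a_n|^qE_n(\mu_0)\leq\int_{\partial G}|R|^q\,d\eta.
\]
By Walsh's theorem and Szeg\H{o}'s theorem in $L^q$ \cite[Theorem 2.5.4]{OPUC}, the infimum of the right side over $U$ is $\mcg(|z-a|^{-kq}\eta')=\mcg(\eta')$. \hfill$\Box$

\vspace{2mm}

The counterexample rests on the following lemma, in which $\|F\|^q$ means $\int|F(e^{i\theta})|^q\dtpi$.

\begin{lemma}\label{dichotomy}
For $0<q\leq1$ there is an $\epsilon_q>0$ with the following property. If $f(z)=\sum_\zeta c_\zeta/(z-\zeta)$ is a finite sum with all $\zeta\in\bbD$ and $\sum c_\zeta=1$, then $\|f\|^q\geq1$, and either
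\[
\|f\|^q\geq1+\epsilon_q\qquad\mbox{or}\qquad\Sigma:=\sum_\zeta|c_\zeta|^q(1-|\zeta|^2)^{1-q}\geq\frac12.
\]
\end{lemma}

\begin{proof}
The function $zf$ is analytic outside $\bbD$ and equals $1$ at infinity, so $\|f\|^q\geq1$. Put
\[
k_\zeta(z)=\left(\frac{1-|\zeta|^2}{1-\bar{\zeta}z}\right)^{2/q-1},\qquad J(z)=\sum_\zeta c_\zeta\frac{1-k_\zeta(z)}{z-\zeta}.
\]
Then $J$ is analytic on $\overline{\bbD}$, and $\|k_\zeta/(z-\zeta)\|^q=(1-|\zeta|^2)^{1-q}$. Hence
\[
1\leq\|1-zJ\|^q\leq\|1-zf\|^q+\Sigma.
\]
If $\Sigma<1/2$, then $\|1-zf\|^q>1/2$, and this keeps $\|zf\|^q$ away from $1$. Indeed, suppose $F_n\in H^q$, $F_n(\infty)=1$, and $\|F_n\|\rightarrow1$. Then the inner factors of $F_n$ and the $q/2$ powers of their outer factors tend to $1$ in $H^2$. So $F_n\rightarrow1$ in measure, and since the norms converge, also in $L^q$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{smallq}(a).} We place masses at the zeros of a product of the type introduced by Horowitz \cite{Hor}. Fix a large number $b\geq4$. For integers $N_1<N_2<\cdots$ define
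\[
\Pi_j(z)=\prod_{i=1}^j(1-bz^{N_i}),\qquad n_j=N_1+\cdots+N_j,
\]
with $\Pi_0=1$. Let $Z_i=\{\zeta:b\zeta^{N_i}=1\}$, which lies on the circle of radius $r_i=b^{-1/N_i}$. We choose each $N_{j+1}$ so large that
\begin{enumerate}
\item[(i)] $|1-bz^{N_i}|\geq b/2$ whenever $i\leq j$ and $|z|\geq r_{j+1}$;
\item[(ii)] $br_j^{N_{j+1}}\leq2^{-j-1}$;
\item[(iii)] $N_{j+1}^{-1}\sum_{\zeta\in Z_{j+1}}|f(\zeta)|^q\geq(1-1/b)\|f\|^q$ whenever $f=P/\Pi_j$ and $\deg P<n_j$.
\end{enumerate}
Condition (iii) can be met because these $f$ form a finite dimensional space of functions continuous near $\partial\bbD$. Now set
\[
\mu_i=\frac{1}{N_i}\sum_{\zeta\in Z_i}\frac{\delta_\zeta}{|\Pi_{i-1}(\zeta)|^q},\qquad W(z)=\frac1b\prod_{i=1}^{\infty}(1+b|z|^{N_i})^{-q},
\]
and $\mu_0=W\,d^2z+\sum_{i\geq1}\mu_i$. The function $W$ is positive and continuous on $\bbD$, and $\mu_0$ is finite by (i).

The polynomial $\Pi_j$ has leading coefficient $\pm b^j$ and vanishes on $Z_1,\ldots,Z_j$. So (i) gives
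\begin{align}\label{upper}
b^{jq}E_{n_j}(\mu_0)\leq\int|\Pi_j|^q\,d\mu_0\leq\frac{\pi}{b}+\sum_{l=0}^\infty\left(\frac2b\right)^{lq}=1+O(b^{-q}).
\end{align}

Next let $P$ be monic of degree $n_j-1$, and expand
\[
f=\frac{(-b)^jP}{\Pi_j}=\sum_{\zeta\in Z_1\cup\cdots\cup Z_j}\frac{c_\zeta}{z-\zeta},\qquad\sum c_\zeta=1.
\]
By (iii), $b^{jq}\int|P|^qd\mu_{j+1}\geq(1-1/b)\|f\|^q$. For $\zeta\in Z_i$ with $i\leq j$, condition (ii) gives
\[
b^j|P(\zeta)|=|c_\zeta\Pi_j'(\zeta)|\geq\tfrac12N_i|c_\zeta\Pi_{i-1}(\zeta)|.
\]
Since $1-|\zeta|^2\leq2N_i^{-1}\log b$, it follows that
\[
b^{jq}\sum_{i=1}^j\int|P|^q\,d\mu_i\geq2^{-q}\sum_{i=1}^j\sum_{\zeta\in Z_i}N_i^{q-1}|c_\zeta|^q\geq\tfrac12(\log b)^{q-1}\Sigma.
\]
By Lemma \ref{dichotomy},
\begin{align}\label{lower}
b^{jq}E_{n_j-1}(\mu_0)\geq1-\frac1b+\min\left(\frac{\epsilon_q}{2},\frac{(\log b)^{q-1}}{4}\right).
\end{align}
For large $b$, the right side of \eqref{lower} exceeds that of \eqref{upper}, and neither depends on $j$. Therefore
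\begin{align}\label{drop}
\limsup_{j\rightarrow\infty}\frac{E_{n_j}(\mu_0)}{E_{n_j-1}(\mu_0)}<1,
\end{align}
and \eqref{ratnorm} fails.

Finally, let $h=\frac12(1+|z|)$, so that $\mcg(h)=1$, and write $p_n=p_n(\mu_0)$. We have
\[
\frac{E_n(h\mu_0)}{E_n(\mu_0)}\leq1-\frac12\int(1-|z|)|p_n|^q\,d\mu_0.
\]
If \eqref{mainconcl} held for $h\mu_0$, the integral would tend to $0$. Then $p_n$ would tend to $0$ locally uniformly in $\bbD$, and so would $(p_n-p_n(0))/z$. The latter polynomials have degree $n-1$ and leading coefficient $\kappa_n(\mu_0)$, and their $L^q(\mu_0)$ norms would tend to $1$. This would give $\limsup E_{n-1}(\mu_0)/E_n(\mu_0)\leq1$, contradicting \eqref{drop}. \hfill$\Box$

\end{document}
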